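\documentclass[twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\vac}{\mathrm{vac}}

\begin{document}

\title{An optimal magnon-mediated NMR quantum gate in a 1-D antiferromagnet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, within spin-wave theory, the smallest error with which the magnons of a damped spin chain can mediate a controlled-phase gate of given range and duration. A ladder with two weak links attains this limit, and the limit remains attainable when the magnons interact. The gate is switched by an allowed ESR transition and needs no pumped magnons. In a uniform ladder in a field gradient, the same switch selects a pair of qubits and gives a coupling that grows as the cube root of their distance.
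\end{abstract}

\maketitle

Nuclear spins stay coherent for a long time and are easily rotated by nuclear magnetic resonance (NMR). For these reasons they served as the qubits of the earliest quantum computers \cite{chuang,jones}. To go beyond the few nuclei of a molecule, one can place the qubits in a crystal and address them in a field gradient \cite{yamaguchi}. Their isolation then becomes an obstacle, because a controlled-NOT (CN) gate requires a coupling between them.

Goto, Shimizu and Hashi argued that this coupling should be switchable and long-ranged. They proposed to obtain it from the Suhl-Nakamura interaction \cite{suhl,nakamura} in a chain with a singlet ground state \cite{goto1,goto2}. In their scheme a microwave pumps triplet magnons through the nominally forbidden singlet-triplet transition. They estimated a coupling of 15 kHz over ten lattice spacings with 0.2 magnon in the packet, but did not evaluate the gate error. Later proposals for spin qubits use virtual magnons below a band edge \cite{kokin,trifunovic,fukami}, standing waves in a finite bar \cite{fukami}, or propagating magnons \cite{hetenyi,dols}.

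Two further properties decide whether such a gate is useful. One is the growth of its error with the distance $r$. For virtual magnons below a band edge this growth is quadratic. The other is the growth of the error as the gate time $T$ is shortened. For a standing wave this part is proportional to $r/T$, because the mode is spread over the whole bar. A limit set by attenuation is known for state transfer through a fiber \cite{vanenk,vogell}. To our knowledge, the best possible error of a magnon-mediated gate has not been determined.

In this letter, we show that the smallest error of the gate $\exp(i\theta z_0z_r)$, where $z_j=2I_j^z$, is
\begin{equation}
\varepsilon_{\min}=\frac{|\theta|\,r}{\ell}+\frac{\theta^2}{2g^2\,T\,T_s}.
\label{main}
\end{equation}
Here $T_s$ is the magnon lifetime, $\ell$ is the distance traveled in this time at the maximum group velocity, and $g$ is the qubit-magnon coupling. The CN gate corresponds to $|\theta|=\pi/4$. Equation (\ref{main}) holds to leading order in the error and up to a shift of $r$ by at most two sites. We prove it as a lower bound for arbitrary pulse shapes and field profiles, and construct a gate that attains it for $T\gg T_s$. The first term is smaller than that of the band-edge scheme by a factor of order $r$. The second does not depend on the distance, and is smaller than that of a standing wave by a factor $r/2$.

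The main idea is to let the qubits themselves open the singlet-triplet transition. Consider a ladder of spins 1/2 whose rung exchange $J$ is much larger than its leg exchange $J_1$, in a field below the critical one. We set $\hbar$ and the lattice spacing to unity. To leading order the ground state $\ket{\vac}$ is a product of rung singlets $\ket{0\,0}$. A rung in the state $\ket{1\,{-1}}$ is a magnon, which hops with the amplitude $t=J_1/2$. The qubits sit on the rungs $0$ and $r$. Each couples to the two spins of its rung through the longitudinal hyperfine term $I^z(A_1s_1^z+A_2s_2^z)$.

We apply a circularly polarized microwave of frequency $\omega$ and Rabi frequency $\Omega$, rotating against the Larmor precession $\omega_H$. In the rotating frame, the fields act on a rung with total spin $\mathbf S$ as $(\omega_H+\omega)S^z+\Omega S^x$. This operator annihilates the singlet, so the microwave alone excites nothing. On a qubit rung, however, the hyperfine term connects $\ket{0\,0}$ with $\ket{1\,0}$ through the matrix element $z_j(A_1-A_2)/4$. The microwave in turn connects $\ket{1\,0}$ with $\ket{1\,{-1}}$ through $\Omega/\sqrt2$.

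For $\omega\simeq J-\omega_H$, the states $\ket{0\,0}$ and $\ket{1\,{-1}}$ are nearly degenerate, while $\ket{1\,0}$ and $\ket{1\,1}$ lie higher by $J$ and $2J$. Eliminating the latter two in second order gives, for the qubit configuration $z=(z_0,z_r)$,
\begin{align}
H_z={}&\sum_jE_jn_j-t\sum_j(b_j^\dagger b_{j+1}+\mathrm{h.c.})+V\nonumber\\
&+\sum_{j=0,r}z_j\left[Un_j+g(b_j+b_j^\dagger)\right],
\label{model}
\end{align}
with
\begin{equation}
g=\frac{|A_1-A_2|\,\Omega}{4\sqrt2\,J},\qquad U=-\frac{A_1+A_2}{4}.
\end{equation}
Here $b_j$ is a hard-core boson and $n_j=b_j^\dagger b_j$. The detuning $E_j$ of the local magnon from $\omega$ includes the second-order shifts. The interaction $V$ conserves the magnon number $N$ and vanishes for $N\le1$. The signs of $t$ and $g$ affect only the sign of $\theta$. Corrections of relative order $t/J$, $\Omega/J$ and $A_{1,2}/J$ have been dropped.

We take Eq.~(\ref{model}) as our model. The temperature is zero, and each rung relaxes through the Lindblad operator $\sqrt\kappa\,b_j$ with $\kappa=1/T_s$, so that $\ell=2t/\kappa$. Singlet-triplet mixing by hyperfine fields is familiar from radical pairs \cite{steiner}, and driven electrons have been proposed as mediators between nuclei \cite{bermudez,mielke}. In the present case the two effects combine into a force that acts only at the qubits. Such a force produces a geometric phase gate \cite{sorensen,royer}.

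We first treat the magnons as free bosons, and allow a much wider class of controls than Eq.~(\ref{model}). Let the one-magnon Hamiltonian and the driving vector be
\begin{align}
h_z&=h+U\sum_{j=0,r}z_j\ket j\bra j,\nonumber\\
f_z&=\bar f+\sum_{j=0,r}z_jg_j\ket j .
\end{align}
The matrix $h$ has arbitrary on-site energies and nearest-neighbor hoppings of modulus at most $t$. All of $h$, $\bar f$ and $g_j$ may depend on the time $s$. The drives have finite duration, and the forces obey $|g_j|\le g$ and last at most a time $T$. The vector $\bar f$ describes coherent singlet-triplet pumping with any spatial profile, so a coherently pumped version of Ref.~\cite{goto1} is included.

For each $z$ the magnons are in a coherent state, whose amplitude obeys
\begin{equation}
i\dot\psi_z=(h_z-i\kappa/2)\psi_z+f_z
\label{eom}
\end{equation}
and vanishes long before and long after the gate. Between decay events the state is $e^{\phi_z}e^{\psi_z\cdot b^\dagger}\ket{\vac}$, with $i\dot\phi_z=\langle f_z|\psi_z\rangle$. Summing over the decay events multiplies the element $(z,z')$ of the density matrix by $\exp(\kappa\int\langle\psi_{z'}|\psi_z\rangle ds)$. Equation (\ref{eom}) gives $\re\phi_z=-(\kappa/2)\int\|\psi_z\|^2ds$ at late times. The total factor is therefore
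\begin{align}
c_{zz'}&=\exp\Big[i\Theta_{zz'}-\frac\kappa2\int\|\psi_z-\psi_{z'}\|^2ds\Big],\label{channel}\\
\Theta_{zz'}&=\int\big[\re\langle f_{z'}|\psi_{z'}\rangle-\re\langle f_z|\psi_z\rangle\nonumber\\
&\qquad\quad+\kappa\,\im\langle\psi_{z'}|\psi_z\rangle\big]ds .\nonumber
\end{align}

Write $\psi_z=\bar\psi+z_0u+z_rw+z_0z_ry$, and define
\begin{equation}
\varepsilon=\kappa\int\left(\|u\|^2+\|w\|^2+\|y\|^2\right)ds .
\label{eps}
\end{equation}
The process fidelity $\mathcal F$ with respect to any diagonal gate is at most $\frac1{16}\sum|c_{zz'}|=1-\varepsilon+O(\varepsilon^2)$, so $\varepsilon$ is the unavoidable error. The conditional phases of the two qubits are
\begin{align}
\Phi_0&=\Theta_{++,-+}-\Theta_{+-,--},\nonumber\\
\Phi_r&=\Theta_{++,+-}-\Theta_{-+,--}.
\end{align}
Both equal $4\theta$ for the ideal gate, and we put $\theta=(\Phi_0+\Phi_r)/8$ in general.

The lower bound rests on a weighted continuity equation, similar in spirit to the Combes-Thomas estimate \cite{combes}. Let $\Lambda$ be a fixed diagonal matrix with real entries $\lambda_j$, and let $D=\kappa\Lambda+i[\Lambda,h]$. From Eq.~(\ref{eom}),
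\begin{align}
\frac{d}{ds}\bra{\psi_{z'}}\Lambda\ket{\psi_z}={}&-\bra{\psi_{z'}}D\ket{\psi_z}\nonumber\\
&+i\bra{\psi_{z'}}\Lambda(h_{z'}-h_z)\ket{\psi_z}\nonumber\\
&+i\bra{f_{z'}}\Lambda\ket{\psi_z}-i\bra{\psi_{z'}}\Lambda\ket{f_z}.
\end{align}
We integrate over all times and take the imaginary part. With $P_z=\int\re\bra{f_z}\Lambda\ket{\psi_z}ds$, the result is
\begin{align}
&P_{z'}-P_z+\int\im\bra{\psi_{z'}}D\ket{\psi_z}ds\nonumber\\
&\quad=\re\int\big[\bra{\psi_{z'}}\Lambda(h_{z'}-h_z)\ket{\psi_z}\nonumber\\
&\qquad\qquad\quad+\bra{f_{z'}-f_z}\Lambda\ket{\psi_z+\psi_{z'}}\big]ds .
\label{local}
\end{align}
For $\Lambda=1$ the left side is $\Theta_{zz'}$. If $z$ and $z'$ differ only in the qubit $j$, the right side involves only the site $j$. It therefore equals $\lambda_j\Theta_{zz'}$.

Now sum Eq.~(\ref{local}) over the successive pairs $(z,z')$ of the cycle $(++)\to(-+)\to(--)\to(+-)\to(++)$. The $P_z$ cancel. Since $\im\bra{\cdot}D\ket{\cdot}$ is antisymmetric, the remaining integrands add up to
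\[
\im\bra{\psi_{-+}-\psi_{+-}}D\ket{\psi_{++}-\psi_{--}}=-8\,\im\bra uD\ket w .
\]
We thus obtain the exact relation
\begin{equation}
8\int\im\bra uD\ket w\,ds=\lambda_r\Phi_r-\lambda_0\Phi_0 .
\label{identity}
\end{equation}
The choice $\Lambda=1$ gives $|\Phi_r-\Phi_0|\le4\varepsilon$. The two phases of an accurate CN gate are therefore close to the same odd multiple of $\pi$, and $|\theta|\ge\pi/4$ to leading order.

Next choose $\lambda_j=j-r/2$ for $1\le j\le r-1$, and keep $\lambda_j$ constant on either side of this interval. The right side of Eq.~(\ref{identity}) becomes $4(r-2)\theta$. The commutator $[\Lambda,h]$ has norm at most $2t$ and acts only on the sites $1,\dots,r-1$. Let $\varepsilon_{\rm in}$ be the contribution of these sites to Eq.~(\ref{eps}). Using $2\|u\|\|w\|\le\|u\|^2+\|w\|^2$ and $\|\Lambda\|\le r/2$, we find
\begin{equation}
\tfrac12(r-2)|\theta|\le\tfrac12\ell\,\varepsilon_{\rm in}+\tfrac14r\,\varepsilon .
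\label{inner}
\end{equation}
This holds for any $U$.

For $U=0$, Eq.~(\ref{local}) with $\Lambda=1$ also gives $\theta=-\int\re(g_0^*w_0+g_r^*u_r)\,ds$. By the Schwarz inequality, $\theta^2\le2g^2T\varepsilon_{\rm q}/\kappa$, where $\varepsilon_{\rm q}$ is the contribution of the two qubit sites to $\varepsilon$. The two sets of sites are disjoint, so $\varepsilon\ge\varepsilon_{\rm in}+\varepsilon_{\rm q}$. Hence
\begin{equation}
\Big(1+\frac r{2\ell}\Big)\varepsilon\ \ge\ \frac{|\theta|(r-2)}{\ell}+\frac{\theta^2\kappa}{2g^2T}.
\label{bound}
\end{equation}
This is the lower bound in Eq.~(\ref{main}). For $U\ne0$ it holds with the last term omitted.

To attain the bound, we take $U=0$ and $\bar f=0$, and apply a constant microwave for a time $T\gg T_s$. The steady state is $\psi_z=-Gf_z$ with $G=(h-i\kappa/2)^{-1}$. For real $h$, the identity $\kappa G^\dagger G=2\,\im G$ gives
\begin{equation}
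\theta=2g^2T\,\re G_{0r},\quad\varepsilon=2g^2T\,\im(G_{00}+G_{rr}).
\label{steady}
\end{equation}
The qubits thus feel an Ising coupling $WI_0^zI_r^z$ with $W=-8g^2\re G_{0r}$. The switching transients are bounded below, together with the effect of $V$.

Suppose that the ladder ends at the two qubit rungs, and that these are attached to it by a weaker hopping $t'$. Weak end links are known from state transfer in spin chains \cite{wojcik}, and the end rungs play the role of cavities joined by a fiber \cite{pellizzari}. Let $r$ be odd and let all $E_j$ vanish, so that $\omega$ lies at the band center.

Put $\sinh\mu=\kappa/4t$. The determinant of $h-i\kappa/2$ on $m$ uniform sites is $(-it)^md_m$, where $d_m=2\sinh\mu\,d_{m-1}+d_{m-2}$. The solution is $d_m=\cosh[(m+1)\mu]/\cosh\mu$ for even $m$, and the same with $\sinh$ in the numerator for odd $m$. Eliminating the $r-1$ inner sites by Cramer's rule, we obtain the $2\times2$ block of $G$ on the qubit rungs as $(\pm\tau\sigma_x-i\gamma)^{-1}$, with
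\begin{equation}
\tau=\frac{t'^2\cosh\mu}{t\cosh r\mu},\quad
\gamma=\frac\kappa2+\frac{t'^2\sinh[(r-1)\mu]}{t\cosh r\mu}.
\label{block}
\end{equation}
Equation (\ref{steady}) then reads
\begin{align}
|\theta|&=\frac{2g^2T\tau}{\tau^2+\gamma^2},\nonumber\\
\varepsilon&=|\theta|\left\{\frac{2\sinh[(r-1)\mu]}{\cosh\mu}+\frac\kappa\tau\right\}.
\end{align}
Since $\gamma/\tau=\varepsilon/2|\theta|$ and $2\sinh\mu=1/\ell$, eliminating $\tau$ gives
\begin{equation}
\varepsilon=\left[\frac{|\theta|(r-1)}{\ell}+\frac{\theta^2\kappa}{2g^2T}\right]\left[1+O(\varepsilon^2)\right].
\label{attained}
\end{equation}
Both constants agree with Eq.~(\ref{bound}). The link $t'$ is fixed by the desired $T$. If this would require $t'>t$, one takes $t'=t$ and lowers the power, which gives $\varepsilon\simeq|\theta|(r+1)/\ell$. The coupling $|W|\simeq8g^2/\tau$ is independent of the distance.

The earlier geometries can be compared at the same $g$ through Eq.~(\ref{steady}). Below the band edge of an infinite chain, $G_{0r}\simeq(\xi/2t)e^{-r/\xi}$ with $\xi^2=t/(E-i\kappa/2)$, where $E$ is the detuning from the edge. For $\kappa\ll E\ll t$ this gives $\varepsilon\simeq|\theta|\xi^2e^{r/\xi}/\ell$, whose minimum is $e^2|\theta|r^2/4\ell$. A single standing wave of a uniform bar has weight at most $2/r$ on each site, which gives $\varepsilon\ge\theta^2\kappa r/4g^2T$. Finally, carrying a qubit to its partner and back loses the magnon with probability $2r/\ell$. This costs an infidelity $r/\ell$, against $\pi r/4\ell$ here.

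The gain is clearest when nuclear dephasing adds an error $T/T_2$. After optimizing $T$, the total error of the standing wave is at least $|\theta|(\kappa r/g^2T_2)^{1/2}$. Ours is $|\theta|[r/\ell+(2\kappa/g^2T_2)^{1/2}]$. The improvement grows as $\sqrt r$ until the attenuation term takes over.

We now return to the hard-core magnons of Eq.~(\ref{model}). Their nonlinearity cannot simply be neglected. For $V=0$, for example, they are free fermions whose levels come in pairs of opposite sign, so two of them can be created at the band center at no cost in energy. We show that such resonances spoil only a small fraction of the microwave frequencies, whatever $V$ may be.

Let $a_z(T)=\bra{\vac}e^{-iMT}\ket{\vac}$, with $M=H_z-i\kappa N/2$, be the amplitude that no magnon is lost or left behind. Its spin-wave value is $e^{-i\Sigma_zT}$, where $\Sigma_z=-\bra{f_z}G\ket{f_z}$ and $G$ is formed with $h_z$. Suppose that a frequency $\omega_0$ lies at a distance at least $d$ from the one-magnon levels, and let $n=\max_z\|Gf_z\|^2$ at $\omega_0$. Consider the window $|\omega-\omega_0|\le\sigma d/2$ with $\sigma\le1$, and a time $T_0$ such that $T_0|\Sigma_z|\le c_0$ throughout it. Then, for any $\eta>0$ and for all but a fraction $\eta$ of the window,
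\begin{equation}
|a_z(T)-e^{-i\Sigma_zT}|\le Cn\Big(1+\frac{g^2T_0}{\eta\sigma d}\Big)
\label{many}
\end{equation}
for all $z$ and all $T\le T_0$. The constant $C$ depends only on $c_0$, and not on $V$, $\kappa$ or the length of the ladder.

The proof has three steps, and we drop the index $z$. First, let $Q$ project out the vacuum, and define
\begin{gather*}
R=(QMQ-i/T_0)^{-1},\quad\Sigma'=-\bra fR\ket f,\\
\chi=-Rf,\quad\tilde\chi=-R^\dagger f .
\end{gather*}
Direct substitution gives
\begin{align}
(M-\Sigma')(\ket{\vac}+\ket\chi)&=(i/T_0-\Sigma')\ket\chi,\nonumber\\
(\bra{\vac}+\bra{\tilde\chi})(M-\Sigma')&=(i/T_0-\Sigma')\bra{\tilde\chi}.
\end{align}
The evolution $e^{-iMs}$ is a contraction, and $\im\Sigma'\le0$. Put $p=1+T_0|\Sigma'|$. Duhamel's formula applied to the second relation gives $|\bra{\vac}e^{-iMs}\ket\chi|\le(2+p)\|\chi\|\|\tilde\chi\|$ for $s\le T_0$. Applied to the first relation, it then gives
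\begin{equation}
|a(T)-e^{-i\Sigma'T}|\le(1+p)(2+p)\|\chi\|\|\tilde\chi\| .
\label{step1}
\end{equation}

Second, let $G'$ be $G$ with $\kappa/2$ replaced by $\kappa/2+1/T_0$. Let $B^\dagger=g\sum_{j=0,r}z_jb_j^\dagger$, so that $\|B^\dagger\|\le2g$. In terms of the two-magnon vectors $q=B^\dagger G'f$ and $\tilde q=B^\dagger G'^\dagger f$,
\begin{gather}
Rf=G'f-Rq,\quad R^\dagger f=G'^\dagger f-R^\dagger\tilde q,\nonumber\\
\Sigma'=-\bra fG'\ket f-\bra{\tilde q}R\ket q .
\end{gather}
Let $X$ be the largest of $|\bra qR\ket q|$, $|\bra{\tilde q}R\ket{\tilde q}|$ and $|\bra{\tilde q}R\ket q|$. Both $R^\dagger R$ and $RR^\dagger$ are bounded by $T_0\,\im R$. In the window, $\|G'f\|=\|G'^\dagger f\|\le\|Gf\|\le2\sqrt n$. Therefore
\begin{align}
\|\chi\|^2,\ \|\tilde\chi\|^2&\le2(4n+T_0X),\nonumber\\
T_0|\Sigma'-\Sigma|&\le4n+T_0X .
\end{align}
If $n+T_0X\le1$, then $p$ is bounded in terms of $c_0$, and Eq.~(\ref{step1}) bounds the left side of Eq.~(\ref{many}) by a constant times $n+T_0X$. Otherwise the same bound is trivial.

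Third, we average over $\omega$ with a tool from localization theory. Lemma 3.1 of Ref.~\cite{aenss} states the following. If $K$ is maximally dissipative and $Z_1$, $Z_2$ are Hilbert-Schmidt operators, the real $\omega$ for which $\|Z_1^\dagger(K-\omega)^{-1}Z_2\|_{\rm HS}>\lambda$ form a set of measure at most $C_W\|Z_1\|_{\rm HS}\|Z_2\|_{\rm HS}/\lambda$, with a universal constant $C_W$. The frequency enters $M$ only as $-\omega N$, and $N\ge1$ on the range of $Q$. Hence $R=N^{-1/2}(K-\omega)^{-1}N^{-1/2}$, where $K$ is independent of $\omega$. Its imaginary part is negative, so the lemma applies to $-K$.

The dependence of $q$ on $\omega$ is removed by a power series. We have $q=Zv$, where for $k=0,1,\dots$ the columns of $Z$ and the components of $v$ are
\begin{align}
Z_k&=(d/\sqrt2)^kB^\dagger G'(\omega_0)^{k+1}f,\nonumber\\
v_k&=[\sqrt2(\omega-\omega_0)/d]^k .
\end{align}
These obey $\|Z\|_{\rm HS}^2\le8g^2n$ and $\|v\|^2\le2$, and the same holds for $\tilde q$. The lemma shows that $X>\lambda$ only on a set of measure $O(g^2n/\lambda)$. Taking $\lambda$ of order $g^2n/\eta\sigma d$, and the union over the four values of $z$, proves Eq.~(\ref{many}).

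It remains to apply this to the ladder with weak links, with $U=0$ and $r\ll\ell$. At the band center, $h^{-1}$ connects an even site $j$ only with the odd sites $k>j$. Among these elements, one has modulus $t/t'^2\simeq1/\tau$, fewer than $r$ have modulus $1/t'$, and fewer than $r^2/8$ have modulus $1/t$. The Hilbert-Schmidt norm of this block shows that we may take
\begin{equation}
1/d=1/\tau+r/2t .
\end{equation}
Then $\varepsilon\simeq|\theta|\kappa/d$, $n\simeq2g^2/\tau d$ and $T\simeq|\theta|\tau/2g^2$. Across the window, $\Sigma_z$ changes by at most $\sigma dn$. For small $\sigma$, the gate time and $\varepsilon$ thus change only by a fraction $O(\sigma)$, and we may take $T_0=O(\tau/g^2)$.

The $a_z$ form one Kraus operator of the gate, so $\mathcal F\ge|\frac14\sum_za_ze^{iT\re\Sigma_z}|^2$. Using $\im\Sigma_z=-\kappa\|Gf_z\|^2/2$ and Eq.~(\ref{many}), we arrive at
\begin{equation}
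1-\mathcal F\le\varepsilon\,[1+O(\sigma)]+O\!\left(\frac{g^2}{\eta\sigma d^2}\right),
\label{final}
\end{equation}
with $\varepsilon$ given by Eq.~(\ref{attained}). Interacting magnons therefore reach the value (\ref{main}) at most frequencies near the band center, provided that $g^2\ll\eta\sigma\kappa d$. The switching transients are included in this estimate.

The same switch also works in the geometry of Ref.~\cite{goto1}, a uniform ladder in a field gradient, where the microwave frequency selects the pair. We return to spin-wave theory with $U=0$, and put $E_j=F(j-\nu)$. The magnons then form a Wannier-Stark ladder with the levels $F(m-\nu)$ and the wave functions $J_{j-m}(x)$, where $x=2t/F$ and $J_m$ is a Bessel function. Let $\alpha=\nu+i\beta$ with $\beta=\kappa/2F$. Joining the decaying solutions $(-1)^jJ_{\alpha-j}(x)$ and $J_{j-\alpha}(x)$ through their Wronskian gives the known Green function \cite{davison},
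\begin{equation}
G_{jk}=\frac{\pi J_{\alpha-j}(x)J_{k-\alpha}(x)}{F\sin\pi(j-\alpha)}\qquad(j\le k).
\end{equation}
We tune $\omega$ so that $\nu=r/2$, with $r$ odd. Then $G_{0r}$ is real, $G_{rr}=-G_{00}^*$, and
\begin{align}
|G_{0r}|&=\frac{\pi|J_\alpha(x)|^2}{F\cosh\pi\beta},\nonumber\\
G_{00}&=\frac\pi F\left[J_\alpha(x)Y_\alpha(x)+iJ_\alpha(x)^2\tanh\pi\beta\right].
\end{align}

The magnon density piles up at the two turning points of its Bloch oscillation, and this is where we place the qubits. We choose the gradient so that $x=r/2+1.019L$, with $L=(r/4)^{1/3}$. For large $r$, $J_\alpha(x)$ and $-Y_\alpha(x)$ approach $1/L$ times the Airy functions Ai and Bi of $-1.019+i\beta/L$ \cite{dlmf}. Here $\mathrm{Ai}(-1.019)=0.536$ is the maximum of Ai. For $\beta\ll1$, Eq.~(\ref{steady}) gives
\begin{equation}
|W|\simeq4.5\,\frac{g^2}{t}\,r^{1/3},\qquad\varepsilon\simeq\frac\pi2\,\frac{|\theta|\,r}{\ell},
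\end{equation}
with relative corrections $O(r^{-1/3})$. At fixed power, the coupling increases with the distance, while the error stays within a factor $\pi/2$ of the first term of Eq.~(\ref{main}). Eliminating $t$, we find that the factor $r/2$ of the standing wave is replaced by $1.4\,r^{2/3}$.

Further qubits at the multiples of $r$ need no decoupling. For $k>j$, the ratio $\rho_k=G_{jk}/G_{j,k-1}$ obeys $\rho_k=t/(E_k-i\kappa/2-t\rho_{k+1})$ and vanishes as $k\to\infty$. Hence $|\rho_k|\le1/3$ wherever $E_k\ge4t$, that is, for $k\ge3r/2+O(L)$. The left side follows by symmetry. Every pair other than $(0,r)$ is separated by at least $r/2-O(L)$ such steps, so its $|G_{jk}|$ is at most $(2/F)\,3^{-r/2+O(L)}$. Each additional qubit costs a Zeeman step of about $4t$, however, so one field ramp holds only about $J/4t$ qubits.

As an example, consider the ladder with weak links. We take the hyperfine constant of Ref.~\cite{goto1}, $A_1/2\pi=430$ MHz with $A_2=0$. We assume a soft ladder with $J/2\pi=20$ GHz and $t/2\pi=2$ GHz, a strong drive $\Omega/2\pi=200$ MHz, and $T_s=1\ \mu$s. Then $g/2\pi=0.76$ MHz, $|U|/2\pi=108$ MHz and $\ell=2.5\times10^4$.

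A nonzero $U$ is included by adding $\mathrm{diag}(z_0U,z_rU)$ to the matrix $\pm\tau\sigma_x-i\gamma$. With $\zeta=U^2/\tau^2<1$ and to lowest order in $\gamma$, this multiplies $W$ by $1/(1-\zeta^2)$. At fixed $\theta$, it multiplies $\varepsilon$ by at most $(1+\zeta^2)/(1-\zeta)$.

For $r=101$ and $\tau/2\pi=300$ MHz, we obtain $|W|/2\pi=16$ kHz and $\varepsilon=4\times10^{-3}$. This is the coupling of Ref.~\cite{goto1} at ten times the distance, with about $10^{-4}$ magnon in place of 0.2. If the same $g$ comes from $A_1=-A_2$, then $U=0$, and $\tau/2\pi=30$ MHz gives 150 kHz with $\varepsilon=7\times10^{-3}$. A standing wave of the same speed would have $\varepsilon\ge0.2$.

These numbers are spin-wave estimates for assumed parameters, and we have not evaluated the constant in Eq.~(\ref{final}). The rung energies must be matched to within about $d$. A small gap is also essential, since $g$ would be about fifty times smaller for the $J=50$ K of Ref.~\cite{goto1}.

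The CN gate consists of a $\pi/2$ pulse on the target, a microwave pulse of length $T=\pi/|W|$, and a second $\pi/2$ pulse. For $U=0$, $\Sigma_z$ is even under $z\to-z$, so the microwave causes no NMR shift that would have to be calibrated. Without the microwave, only the ground-state interaction remains, and it decays exponentially with $r$ \cite{goto2}.

The lower bound (\ref{bound}) concerns free magnons and couplings that conserve $I^z$. It does not restrict protocols that use heralding \cite{sharma} or error correction. Nor does it cover couplings that flip the qubits, such as the chiral-edge scheme of Ref.~\cite{hetenyi}, for which a high fidelity at $r\sim\ell$ has been predicted.

In summary, we have found the optimal trade-off among the error, the range and the duration of a magnon-mediated phase gate in a 1-D antiferromagnet. A ladder with two weak links reaches it, also for interacting magnons, with a switch that needs no forbidden transition. In a uniform ladder, a field gradient selects the pair of qubits and makes their coupling grow with the distance.

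\end{document}
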